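\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\uC}{\underline{\mathscr{C}}}
\newcommand{\oC}{\overline{\mathscr{C}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title{Auslander--Reiten--Serre duality via finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama, Nakaoka and Palu characterized Auslander--Reiten--Serre duality in an Ext-finite extriangulated category in two ways: by almost split extensions, and by dualizing varieties. We derive both characterizations from one criterion. If the stable and costable categories are Krull--Schmidt, then the duality exists precisely when the dual of the extension bifunctor is finitely generated in each variable. The proofs use only two four-term exact sequences from the extriangulated structure, and require no homological algebra in functor categories.
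\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Almost split sequences have been tied to a duality between extensions and stable morphisms since the work of Auslander and Reiten \cite{AR1,AR2}. The two were later shown to be equivalent for abelian and exact categories \cite{GR,LZ,LNP,Ji} and for triangulated categories \cite{RV}, under finiteness assumptions. Both settings are covered by the extriangulated categories of Nakaoka and Palu \cite{NP}. The purpose of this note is to give a short proof of the following theorem of Iyama, Nakaoka and Palu \cite[Theorems 3.6 and 4.4]{INP}, in which $k$ is a field and $\uC$ and $\oC$ are the stable and costable categories of $\CC$.

\begin{theorem}[Theorems \ref{thm:AS} and \ref{thm:DV}]\label{thm:main}
The following hold for every $k$-linear Ext-finite extriangulated category $\CC$.
\begin{enumerate}[\rm(1)]
\item If $\CC$ is Krull--Schmidt, then it admits an Auslander--Reiten--Serre duality exactly when it has almost split extensions.
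\item Suppose that $\CC$ has enough projectives and enough injectives, and that idempotents split in $\uC$ and in $\oC$. Then $\CC$ admits an Auslander--Reiten--Serre duality exactly when $\uC$ is a dualizing $k$-variety, and exactly when $\oC$ is one.
\end{enumerate}
\end{theorem}

The hypothesis on idempotents is that of \cite[Theorem 4.4]{INP}. It is not repeated in the summary \cite[Theorem 0.1]{INP}, but both implications of (2) fail without it (Examples \ref{ex:1} and \ref{ex:2}).

In \cite{INP} the two parts have separate proofs. The first relies on a description of almost split extensions by sink and source morphisms \cite[Theorem 2.9]{INP}. The second relies on stable module theory \cite[Theorem 4.1]{INP}: the finitely presented $\uC$-modules form an abelian category, the functors $\EE(-,A)$ are injective in it, and $A\mapsto\EE(-,A)$ identifies $\oC$ with the injective objects. We use neither result. Instead we reduce both parts to the following criterion, where $\Dd$ is the $k$-dual.

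\begin{theorem}[Theorem \ref{thm:FG}]\label{thm:intro2}
Let $\CC$ be a $k$-linear Ext-finite extriangulated category such that $\uC$ and $\oC$ are Krull--Schmidt. Then $\CC$ admits an Auslander--Reiten--Serre duality if and only if the functors $\Dd\EE(-,A)$ and $\Dd\EE(C,-)$ are finitely generated for all $A,C\in\CC$.
\end{theorem}

The main step is Proposition \ref{prop:key}. It shows in a few lines that a minimal generator $t\in\Dd\EE(C,A)$ of $\Dd\EE(-,A)$ represents both $\Dd\EE(-,A)$ and $\Dd\EE(C,-)$.

Several of the other ingredients are known, and we reprove them in the form we need. Pairings given by a linear form that does not vanish on an almost split extension, and the construction of $\tau$ from them, come from \cite{GR,RV,LZ} and are also used in \cite[Section 3]{INP}. Our Section \ref{sec:AS} is a shortened form of that argument; see \cite{LN,HHZ} for versions in other settings. Jiao \cite{Ji} and Zhao, Tan and Huang \cite[Section 3]{ZTH} organize the theory around representability of $\Dd\EE$, and pass between its two variables through almost split sequences. Lin \cite[Section 4]{Li} obtains the duality from the dualizing property by means of morphism categories. The closest result to Proposition \ref{prop:key} that we know is \cite[Lemma 3.1]{HP}, in which He and Pan deduce each of the two duality isomorphisms directly from the other. Here we start from an epimorphism only, and this is what makes stable module theory unnecessary. The proposition is also an analogue of the classical fact that a flat module with a projective cover is projective (cf.\ \cite{B}).

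Section \ref{sec:pre} collects the background. Theorem \ref{thm:intro2} is proved in Section \ref{sec:ARS}, and the two parts of Theorem \ref{thm:main} in Sections \ref{sec:AS} and \ref{sec:DV}. Section \ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:pre}

Categories are essentially small and functors are additive. We fix a field $k$ and write $\Dd=\mathrm{Hom}_k(-,k)$.

\subsection{Extriangulated categories and their stable categories}

Throughout, $(\CC,\EE,\mathfrak{s})$ is an extriangulated category \cite[Definition 2.12]{NP} which is \emph{$k$-linear} and \emph{Ext-finite}. Thus $\CC$ is a $k$-linear additive category, and $\EE$ is a $k$-bilinear functor from $\CC^\op\times\CC$ to finite dimensional vector spaces. For $\delta\in\EE(C,A)$, $a\colon A\to A'$ and $c\colon C'\to C$, we write $a\delta\in\EE(C,A')$ and $\delta c\in\EE(C',A)$ for the images of $\delta$. For each $\delta\in\EE(C,A)$ we choose a sequence
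\[A\xrightarrow{x_\delta}B_\delta\xrightarrow{y_\delta}C\]
realizing it. The following is the only property of $\mathfrak{s}$ that we use.

\begin{fact}[{\cite[Corollary 3.12]{NP}}]\label{fact}
For each $\delta\in\EE(C,A)$ there are exact sequences
\begin{gather}
\CC(-,B_\delta)\xrightarrow{y_\delta\circ-}\CC(-,C)\xrightarrow{\delta\circ-}\EE(-,A)\xrightarrow{x_\delta\circ-}\EE(-,B_\delta),\label{eq:E1}\\
\CC(B_\delta,-)\xrightarrow{-\circ x_\delta}\CC(A,-)\xrightarrow{-\circ\delta}\EE(C,-)\xrightarrow{-\circ y_\delta}\EE(B_\delta,-).\label{eq:E2}
\end{gather}
\end{fact}

This does not depend on the axioms (ET4) and (ET4)$^\op$ \cite[Propositions 3.3 and 3.11]{NP}, so neither do our proofs.

The \emph{stable category} $\uC$ is the quotient of $\CC$ by the morphisms $f$ with $\EE(f,-)=0$, and the \emph{costable category} $\oC$ is the quotient by the morphisms $g$ with $\EE(-,g)=0$. We use one letter for a morphism and for its classes. We regard $\EE(-,A)$ and $\Dd\EE(-,A)$ as functors on $\uC$, and $\EE(C,-)$ and $\Dd\EE(C,-)$ as functors on $\oC$.

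An object $X$ is \emph{projective} if $\EE(X,-)=0$, and \emph{injective} if $\EE(-,X)=0$. There are \emph{enough projectives} if for each $C$ there is some $\omega\in\EE(C,K)$ with $B_\omega$ projective, and \emph{enough injectives} if for each $A$ there is some $\iota\in\EE(L,A)$ with $B_\iota$ injective.

Dual statements are obtained by passing to the extriangulated category $\CC^\op$, whose stable and costable categories are $(\oC)^\op$ and $(\uC)^\op$.

\subsection{Finitely generated functors}

A functor to abelian groups is \emph{finitely generated} if it is a quotient of a representable functor, and \emph{finitely presented} if it is the cokernel of a morphism between representable functors. On a $k$-linear category, functors to abelian groups take values in vector spaces, and natural transformations between them are $k$-linear.

An object is \emph{endo-local} if its endomorphism ring is local. An additive category is \emph{Krull--Schmidt} if each object is a finite direct sum of endo-local objects. This property passes to ideal quotients, and it holds for Hom-finite $k$-linear additive categories in which idempotents split; see \cite{Kr}. The next lemma is the usual existence of projective covers.

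\begin{lemma}\label{lem:cover}
Let $M$ be a finitely generated covariant functor on a Krull--Schmidt category. Then $M$ has a generator $t\in M(C)$ such that every $e\in\End(C)$ with $M(e)t=t$ is invertible.
\end{lemma}

\begin{proof}
Take generators $t_i\in M(C_i)$, $1\le i\le n$, with each $C_i$ endo-local and $n$ as small as possible. Put $C=\bigoplus_iC_i$ and $t=(t_i)$. Let $M(e)t=t$, and write $1-e=(u_{ji})$ as a matrix. Then $\sum_iM(u_{ji})t_i=0$ for all $j$. No $u_{ji}$ is invertible, since otherwise $t_i$ could be omitted. Hence $1-e$ lies in the Jacobson radical of $\End(C)$, and $e$ is invertible.
\end{proof}

\section{Auslander--Reiten--Serre duality}\label{sec:ARS}

\subsection{Definitions and results}

\begin{definition}[{\cite[Definition 3.4]{INP}}]
An \emph{Auslander--Reiten--Serre (ARS) duality} on $\CC$ consists of an equivalence $\tau\colon\uC\to\oC$ and isomorphisms
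\[\eta_{C,X}\colon\uC(C,X)\simeq\Dd\EE(X,\tau C)\]
which are natural in $C$ and in $X$.
\end{definition}

\begin{theorem}\label{thm:FG}
If $\uC$ and $\oC$ are Krull--Schmidt, then {\rm(1)} and {\rm(2)} below are equivalent.
\begin{enumerate}[\rm(1)]
\item $\CC$ admits an ARS duality.
\item $\Dd\EE(-,A)$ and $\Dd\EE(C,-)$ are finitely generated for all $A,C\in\CC$.
\end{enumerate}
In particular, $\CC$ admits an ARS duality if and only if $\CC^\op$ does.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:FG}}

By Yoneda's lemma, a linear form $t\in\Dd\EE(C,A)$ corresponds to each of the two natural transformations
\begin{align*}
\lambda_t&\colon\uC(C,-)\to\Dd\EE(-,A),&\lambda_t(f)(\theta)&=t(\theta f),\\
\rho_t&\colon\oC(-,A)\to\Dd\EE(C,-),&\rho_t(g)(\theta)&=t(g\theta).
\end{align*}
We call $t$ \emph{perfect} if both are isomorphisms. By Ext-finiteness, $\lambda_t$ is surjective if and only if for every $X$ and every non-zero $\theta\in\EE(X,A)$ there is an $f\colon C\to X$ with $t(\theta f)\ne0$. The dual criterion holds for $\rho_t$.

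\begin{lemma}\label{lem:perfect}
If $\lambda_t$ and $\rho_t$ are surjective, then $t$ is perfect.
\end{lemma}

\begin{proof}
Let $g\colon X\to A$ be non-zero in $\oC$. Then $g\theta\neq0$ for some extension $\theta$. Since $\lambda_t$ is surjective, $t(g\theta f)\ne0$ for some $f$, and so $\rho_t(g)\ne0$. Thus $\rho_t$ is injective. Dually, $\lambda_t$ is injective.
\end{proof}

\begin{proposition}\label{prop:key}
If $\uC$ is Krull--Schmidt and $\Dd\EE(-,A)$ is finitely generated, then there is a perfect form $t\in\Dd\EE(C,A)$ for some $C$.
\end{proposition}

\begin{proof}
Let $t\in\Dd\EE(C,A)$ be a generator of $\Dd\EE(-,A)$ as in Lemma \ref{lem:cover}. Then $\lambda_t$ is surjective, and by Lemma \ref{lem:perfect} it remains to prove that $\rho_t$ is surjective. So let $\theta\in\EE(C,X)$ satisfy $t(g\theta)=0$ for all $g\colon X\to A$. We show that $\theta=0$.

By \eqref{eq:E2}, the elements $g\theta$ form the kernel of $-\circ y_\theta\colon\EE(C,A)\to\EE(B_\theta,A)$. Hence $t$ factors through this map, say $t=s(-\circ y_\theta)$ with $s\in\Dd\EE(B_\theta,A)$. Write $s=\lambda_t(f)$ with $f\colon C\to B_\theta$. Then
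\[t=t(-\circ y_\theta f).\]
By the choice of $t$, the endomorphism $y_\theta f$ is invertible in $\uC$. Since $\theta y_\theta f=0$, we get $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FG}]
(1)$\Rightarrow$(2) We have $\Dd\EE(-,\tau C)\simeq\uC(C,-)$ and $\Dd\EE(C,\tau-)\simeq\uC(-,C)\simeq\oC(\tau-,\tau C)$. As $\tau$ is an equivalence, all the functors in (2) are representable.

(2)$\Rightarrow$(1) By the dual of Proposition \ref{prop:key}, we can choose for each $C$ an object $\tau C$ and a perfect form $t_C\in\Dd\EE(C,\tau C)$. Define $\tau$ on morphisms by the linear bijections
\[\uC(C,X)\xrightarrow{\ \lambda_{t_C}\ }\Dd\EE(X,\tau C)\xleftarrow{\ \rho_{t_X}\ }\oC(\tau C,\tau X).\]
Thus for $f\colon C\to X$, the morphism $\tau(f)$ is characterized by $t_X(\tau(f)\theta)=t_C(\theta f)$ for all $\theta\in\EE(X,\tau C)$. In particular $\tau(1)=1$. For $f'\colon X\to Y$ and $\theta\in\EE(Y,\tau C)$ we have
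\[t_Y(\tau(f')\tau(f)\theta)=t_X(\tau(f)\theta f')=t_C(\theta f'f),\]
so $\tau(f')\tau(f)=\tau(f'f)$. Therefore $\tau$ is a fully faithful functor. The isomorphism $\eta_{C,X}:=\lambda_{t_C}=\rho_{t_X}\circ\tau$ is natural in $X$ by the first expression, and in $C$ by the second.

Finally, for any $A$, Proposition \ref{prop:key} gives a perfect form in some $\Dd\EE(C,A)$. Then $\oC(-,A)\simeq\Dd\EE(C,-)\simeq\oC(-,\tau C)$, so $A\simeq\tau C$ in $\oC$. Hence $\tau$ is an equivalence.

The last assertion holds because (2) is self-dual.
\end{proof}

\section{Almost split extensions}\label{sec:AS}

\subsection{Definitions and results}

\begin{definition}[{\cite[Definitions 2.1 and 3.1]{INP}}]
A non-zero $\delta\in\EE(C,A)$ is \emph{almost split} when
\begin{itemize}
\item[(AS1)] every $a\colon A\to X$ with $a\delta\ne0$ is a section, and
\item[(AS2)] every $c\colon X\to C$ with $\delta c\ne0$ is a retraction.
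\end{itemize}
The category $\CC$ \emph{has almost split extensions} if every endo-local non-projective object occurs as the object $C$ of such an extension, and every endo-local non-injective object occurs as the object $A$ of one.
\end{definition}

\begin{theorem}\label{thm:AS}
If $\CC$ is Krull--Schmidt, then it admits an ARS duality exactly when it has almost split extensions.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:AS}}

Both implications use the following standard observation (cf.\ \cite[Lemma 2.13 and Proposition 2.14]{INP}).

\begin{lemma}\label{lem:divide}
If $\delta\in\EE(C,A)$ satisfies {\rm(AS2)} and $0\ne\theta\in\EE(C,X)$, then $\delta=g\theta$ for some $g\colon X\to A$.
\end{lemma}

\begin{proof}
Since $\theta y_\theta=0$ and $\theta\neq0$, the morphism $y_\theta$ is not a retraction. So $\delta y_\theta=0$, and \eqref{eq:E2} for $\theta$ provides $g$.
\end{proof}

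\begin{proof}[Proof of Theorem \ref{thm:AS}]
The quotients $\uC$ and $\oC$ are Krull--Schmidt, so Theorem \ref{thm:FG} is available.

Suppose that $\CC$ has almost split extensions, and let $C$ be endo-local. If $C$ is projective, then $\Dd\EE(C,-)=0$. Otherwise take an almost split $\delta\in\EE(C,A)$ and a form $t$ with $t(\delta)\ne0$. Then $\rho_t$ is surjective by Lemma \ref{lem:divide}. Taking direct sums, we see that $\Dd\EE(C,-)$ is finitely generated for every $C$. Dually, so is every $\Dd\EE(-,A)$. Thus $\CC$ admits an ARS duality.

Conversely, let $(\tau,\eta)$ be an ARS duality, and let $C$ be endo-local and non-projective. Then $\uC(C,C)$ is a non-zero quotient of the local ring $\CC(C,C)$. Hence there is a non-zero $\varphi\in\Dd\uC(C,C)$ which vanishes on the classes of all non-units of $\CC(C,C)$. Let $\delta\in\EE(C,\tau C)$ correspond to $\varphi$ under $\EE(-,\tau C)\simeq\Dd\uC(C,-)$. If $c\colon X\to C$ is not a retraction, then $\delta c$ corresponds to $\varphi(c\circ-)=0$. So $\delta$ satisfies (AS2).

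Decompose $\tau C$ into endo-local objects of $\CC$, and replace $\delta$ by a non-zero component. Now $\delta\in\EE(C,A)$ with $A$ endo-local, and (AS2) still holds. If $a\delta\ne0$, then $\delta=ga\delta$ for some $g$ by Lemma \ref{lem:divide}. Thus $1-ga$ is not a unit, so $ga$ is a unit and $a$ is a section. Hence $\delta$ is almost split.

By Theorem \ref{thm:FG} the same argument applies to $\CC^\op$, which settles the case of non-injective objects.
\end{proof}

\section{Stable categories as dualizing varieties}\label{sec:DV}

\subsection{Definitions and results}

In this section $\CC$ has enough projectives and enough injectives.

\begin{definition}[\cite{AR1}]
A Hom-finite Krull--Schmidt $k$-linear category is a \emph{dualizing $k$-variety} if $\Dd$ sends each finitely presented functor on it, covariant or contravariant, to a finitely presented functor.
\end{definition}

\begin{theorem}\label{thm:DV}
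If idempotents split in $\uC$ and in $\oC$, then {\rm(1)--(3)} below are equivalent.
\begin{enumerate}[\rm(1)]
\item $\CC$ admits an ARS duality.
\item The stable category $\uC$ is a dualizing $k$-variety.
\item The costable category $\oC$ is a dualizing $k$-variety.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:DV}}

Given objects $C$ and $A$, choose $\omega\in\EE(C,K)$ with $B_\omega$ projective and $\iota\in\EE(L,A)$ with $B_\iota$ injective. By Fact \ref{fact}, all elements of $\EE(C,-)$ have the form $g\omega$, and all elements of $\EE(-,A)$ have the form $\iota c$. In particular $\omega f=0$ implies $\EE(f,-)=0$, that is,
\begin{equation}\label{eq:mono}
\omega\circ-\colon\uC(-,C)\to\EE(-,K)\quad\text{is injective.}
\end{equation}

The next lemma compares two descriptions of Auslander's defects (cf.\ \cite[Section 4]{INP} and \cite{Li,O}).

\begin{lemma}\label{lem:defect}
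A contravariant functor on $\uC$ is finitely presented if and only if it is isomorphic to $\Ker\EE(-,a)$ for some morphism $a$.
\end{lemma}

\begin{proof}
For every extension $\delta$, the sequence \eqref{eq:E1} gives
\[\Cok\uC(-,y_\delta)\simeq\Img(\delta\circ-)=\Ker\EE(-,x_\delta).\]
So it is enough to write each $\Cok\uC(-,f)$ and each $\Ker\EE(-,a)$ in the form $\Img(\delta\circ-)$.

For $f\colon X\to C$, put $\delta=x_{\omega f}\,\omega$. By \eqref{eq:E1} for $\omega f$, we have $\delta c=0$ if and only if $\omega c=\omega fh$ for some $h$. By \eqref{eq:mono}, this says that $c$ factors through $f$ in $\uC$. Hence $\Cok\uC(-,f)\simeq\Img(\delta\circ-)$.

For $a\colon A\to X$, put $\delta=\iota\,y_{a\iota}$. By \eqref{eq:E1} for $a\iota$, we have $a\iota c=0$ if and only if $c$ factors through $y_{a\iota}$. As the elements $\iota c$ exhaust $\EE(-,A)$, we get $\Ker\EE(-,a)=\Img(\delta\circ-)$.
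\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DV}]
By \eqref{eq:mono} and its dual, $\uC$ and $\oC$ are Hom-finite. Hence they are Krull--Schmidt, and $\Dd\Dd F\simeq F$ for every finitely presented functor $F$ on them.

(1)$\Rightarrow$(2) The isomorphism $\EE(-,\tau C)\simeq\Dd\uC(C,-)$ is natural in $C$, so for each morphism $f$ of $\uC$ we have
\[\Ker\EE(-,\tau(f))\simeq\Dd\Cok\uC(f,-).\]
Every morphism of $\oC$ is isomorphic to some $\tau(f)$. Thus by Lemma \ref{lem:defect}, the finitely presented contravariant functors on $\uC$ are, up to isomorphism, precisely the duals of the finitely presented covariant ones. This gives (2).

(2)$\Rightarrow$(1) We verify condition (2) of Theorem \ref{thm:FG}. Lemma \ref{lem:defect} applied to $A\to0$ shows that $\EE(-,A)$ is finitely presented for every $A$. Hence so is $\Dd\EE(-,A)$.

Now fix $C$. The functor $\Dd\uC(C,-)$ is finitely presented, so it embeds in some $\EE(-,A)$ by Lemma \ref{lem:defect}. Proposition \ref{prop:key} gives a perfect form in some $\Dd\EE(C',A)$. Dualizing the embedding, we obtain an epimorphism
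\[\uC(C',-)\simeq\Dd\EE(-,A)\to\uC(C,-).\]
By Yoneda's lemma, $C$ is a retract of $C'$ in $\uC$. Therefore $\Dd\EE(C,-)$ is a retract of $\Dd\EE(C',-)\simeq\oC(-,A)$, and is finitely generated.

(1)$\Leftrightarrow$(3) Apply (1)$\Leftrightarrow$(2) to $\CC^\op$. Condition (1) is self-dual by Theorem \ref{thm:FG}, and being a dualizing $k$-variety is self-dual by definition.
\end{proof}

\section{Examples with non-split idempotents}\label{sec:ex}

The two categories below are Ext-finite and have enough projectives and enough injectives. They show that both (1)$\Rightarrow$(2) and (2)$\Rightarrow$(1) in Theorem \ref{thm:DV} need the hypothesis on idempotents.

\begin{example}\label{ex:1}
Let $\CC\subseteq\mathrm{D^b}(\mathsf{mod}\,k)$ be the triangulated subcategory of complexes with even Euler characteristic. Then $\uC=\CC=\oC$, and the trace pairing gives an ARS duality with $\tau=[-1]$. But $\CC$ has no endo-local objects, so it is not Krull--Schmidt, and hence not a dualizing $k$-variety.
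\end{example}

\begin{example}\label{ex:2}
Consider the quiver with an arrow $2\to1$ and a loop at $1$, and let $\mathsf{mod}\,\Lambda$ be the category of its finite dimensional representations on which all paths of length two vanish. At the vertex $1$, the indecomposable injectives have dimensions $2$ and $0$, while the projective $P_2$ has dimension $1$. Let $\CC$ be the extension-closed subcategory of representations of even dimension at $1$. It is closed under kernels of epimorphisms and cokernels of monomorphisms, and it contains all injectives, as well as $P\oplus P$ for each projective $P$. So it has enough projectives and enough injectives, and $\uC$ and $\oC$ are full subcategories of $\underline{\mathsf{mod}}\,\Lambda$ and $\overline{\mathsf{mod}}\,\Lambda$.

For each module $M$, either $M$ or $M\oplus P_2$ lies in $\CC$. Thus $\uC\simeq\underline{\mathsf{mod}}\,\Lambda$, which is a dualizing $k$-variety \cite{AR1}. On the other hand, a module isomorphic to the simple module $S_1$ in $\overline{\mathsf{mod}}\,\Lambda$ is the direct sum of $S_1$ and an injective, so it does not lie in $\CC$. Since $S_1\oplus S_1\in\CC$, some idempotent of $\oC$ does not split. Hence $\uC$ and $\oC$ are not equivalent, and $\CC$ admits no ARS duality.
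\end{example}

\end{document}
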